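\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,hscale=0.75,vscale=0.78,centering]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Coupling by jump times]{Coupling by jump times and sharp conditions for exponential ergodicity of L\'evy-driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple two solutions of a stochastic differential equation with additive pure jump L\'evy noise by giving them the same jumps at different times. For drifts that are dissipative at large distances and are, for instance, Lipschitz, this yields exponential decay in the total variation and $L^1$-Wasserstein distances as soon as the support of the L\'evy measure spans the space. This condition is also necessary. For one-sided Lipschitz drifts we determine exactly which noises always give exponential ergodicity. We also obtain contractivity in the standard $L^1$-Wasserstein distance, with a sharp threshold on the jump rate when the L\'evy measure has a density.
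\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{SDE}
 dX_t=b(X_t)\,dt+dL_t
\end{equation}
in $\R^d$, where $(L_t)_{t\ge0}$ is a L\'evy process with generating triplet $(0,0,\nu)$. Throughout, the drift satisfies the following condition, under which \eqref{SDE} has a unique strong solution.

\begin{assumption}\label{A1}
The map $b$ is continuous, and there are $C_L,M,R>0$ such that
\begin{align*}
 \langle b(x)-b(y),x-y\rangle&\le C_L|x-y|^2 &&\text{for all }x,y\in\R^d,\\
 \langle b(x)-b(y),x-y\rangle&\le -M|x-y|^2 &&\text{whenever }|x-y|\ge R.
\end{align*}
\end{assumption}

We write $(p_t)_{t\ge0}$ for the transition semigroup. For probability measures $\mu_1,\mu_2$ and a concave function $f$, let $W_f(\mu_1,\mu_2)$ be the infimum of $\E f(|X-Y|)$ over all $X\sim\mu_1$, $Y\sim\mu_2$. The choice $f(r)=r$ gives the $L^1$-Wasserstein distance $W_1$, and $f=\one_{(0,\infty)}$ gives $\frac12\|\mu_1-\mu_2\|_{TV}$. A coupling $(X_t,Y_t)_{t\ge0}$ of two solutions is \emph{successful} if almost surely $X_t=Y_t$ for all large $t$. The constants $C,c>0$ may change from line to line.

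Majka \cite[Theorem 1.1]{Majka} constructed a successful coupling along which $\E f(|X_t-Y_t|)$ decays exponentially, for a function $f$ comparable to $\one_{(0,\infty)}(r)+r$. He required $\nu$ to be rotationally invariant, to have an almost everywhere continuous density, and to satisfy two further conditions on overlaps and small jumps. Luo and Wang \cite{LW} removed the symmetry. Their refined basic coupling, also used by Liang, Majka and Wang \cite{LMW}, rests on the condition
\begin{equation}\label{overlap}
 J(r):=\inf_{|x|\le r}\big(\nu\wedge(\delta_x*\nu)\big)(\R^d)>0\quad\text{for some }r>0.
\end{equation}
This forces $\nu$ to have an absolutely continuous part \cite{LW}. It excludes all purely atomic L\'evy measures and, for $d\ge2$, all processes with independent coordinates. We replace it by the weakest possible condition.

\begin{assumption}\label{A2}
The support of $\nu$ spans $\R^d$.
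\end{assumption}

For example, $\nu$ may consist of just $d$ atoms. To get bounds that depend on the initial points only through their distance, we need one more hypothesis. Example \ref{exTube} shows that it cannot be dropped.

\begin{assumption}\label{A3}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $\sup_{|x-y|\le1}|b(x)-b(y)|<\infty$. (This is true if $b$ is Lipschitz.)
\item[(b)] There is a continuous $k:[R,\infty)\to(0,\infty)$ with $\int_R^\infty dr/k(r)<\infty$ such that $\langle b(x)-b(y),x-y\rangle\le-k(|x-y|)|x-y|$ for $|x-y|\ge R$. (This is true for $b(x)=x-|x|^2x$.)
\item[(c)] The absolutely continuous part $\nu_{ac}$ of $\nu$ is not zero.
\end{enumerate}
\end{assumption}

From now on $f(r)=\one_{(0,\infty)}(r)+r$. Our main result needs no moments of $\nu$.

\begin{theorem}\label{main}
Under Assumptions \ref{A1}--\ref{A3} there are $C,c>0$ such that, for any initial pair $(X_0,Y_0)$, there is a successful coupling of solutions to \eqref{SDE} with
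\begin{equation}\label{mainineq}
 \E f(|X_t-Y_t|)\le Ce^{-ct}\,\E f(|X_0-Y_0|),\qquad t\ge0.
\end{equation}
In particular, for all probability measures $\mu_1,\mu_2$,
\[
 \tfrac12\|\mu_1p_t-\mu_2p_t\|_{TV}+W_1(\mu_1p_t,\mu_2p_t)\le W_f(\mu_1p_t,\mu_2p_t)\le Ce^{-ct}W_f(\mu_1,\mu_2).
\]
Conversely, if Assumption \ref{A2} fails, there are a smooth Lipschitz drift satisfying Assumption \ref{A1} and points $x,y$ such that $\delta_xp_t$ and $\delta_yp_t$ are mutually singular for all $t$.
\end{theorem}

We call \eqref{SDE} \emph{exponentially ergodic} if there are an invariant probability measure $\mu_*$ and $c>0$ such that $\|\delta_xp_t-\mu_*\|_{TV}\le C(x)e^{-ct}$ for all $x$ and $t$, with $C(x)<\infty$. For this property Assumption \ref{A3} is not needed, and there is a complete characterization.

\begin{theorem}\label{ergodic}
Equation \eqref{SDE} is exponentially ergodic for every drift satisfying Assumption \ref{A1} if and only if Assumption \ref{A2} holds and $\int_{\{|v|>1\}}|v|^\gamma\,\nu(dv)<\infty$ for some $\gamma>0$.
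\end{theorem}

We next consider the inequality
\begin{equation}\label{W1}
 W_1(\mu_1p_t,\mu_2p_t)\le Ce^{-ct}W_1(\mu_1,\mu_2)\quad\text{for all }t\ge0\text{ and all }\mu_1,\mu_2,
\end{equation}
which does not follow from \eqref{mainineq}. It was proved in \cite{Majka2} and \cite{LW} under conditions that make $\nu$ infinite. For instance, \cite[Theorem 1.1(a)]{LW} applies when $J(r)\ge c\log^{1+\varepsilon}(1/r)$ for small $r$. Both \cite[Remark 1.6]{Majka} and \cite{LW} suggest that a diffusion-like abundance of small jumps is needed. In fact a finite jump rate can suffice.

Following Kulik \cite{Kulik2}, we say that $\nu$ satisfies the \emph{wide cone condition} if for every unit vector $e$ there is $\varepsilon>0$ with $\nu(\{v:|\langle v,e\rangle|\ge\varepsilon|v|\})=\infty$. We call $b$ \emph{regular} if it has a bounded, uniformly continuous derivative.

\begin{theorem}\label{contraction}
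Under Assumption \ref{A1}, inequality \eqref{W1} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu_{ac}(\R^d)>C_L$;
\item[(ii)] $L$ is stable, with any spectral measure, and Assumptions \ref{A2} and \ref{A3} hold;
\item[(iii)] $b$ is regular and $\nu$ satisfies the wide cone condition.
\end{enumerate}
Conversely, if $\nu(\{v:\langle v,e\rangle\ne0\})\le C_L$ for some unit vector $e$, then \eqref{W1} fails for some regular drift satisfying Assumption \ref{A1} with this constant $C_L$.
\end{theorem}

\begin{corollary}\label{cor}
If $\nu$ is absolutely continuous, then \eqref{W1} holds for all drifts satisfying Assumption \ref{A1} with a given constant $C_L$ if and only if $\nu(\R^d)>C_L$. If $d=1$, or if $\nu$ is rotationally invariant, then \eqref{W1} holds for all regular drifts satisfying Assumption \ref{A1} if and only if $\nu(\R^d)=\infty$.
\end{corollary}

\begin{remark}
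Under Assumption \ref{A3}(c), Theorem \ref{main} is essentially contained in the approach of \cite{Majka,LW}. The new cases are (a) and (b) with singular $\nu$. In \cite{Majka} the coupling is Markovian, $C=1$, and the rate is close to optimal in some cases. Our coupling is not Markovian and our rates are crude. Under our assumptions, $C=1$ is in general impossible for every concave $f$ (Example \ref{exC}).

For general $\nu$ in dimension $d\ge2$ we do not obtain a necessary and sufficient condition for \eqref{W1}. The natural candidate, infinite mass outside every hyperplane, turns out to be insufficient (Example \ref{exCurve}).
\end{remark}

The closest earlier result for singular noise is due to Kulik \cite{Kulik}. His Proposition 0.1 gives exponential ergodicity in dimension one for every $\nu\neq0$ with a power moment. In higher dimensions, his Theorem 1.3 assumes a joint non-degeneracy condition on $b\in C^1$ and $\nu$, together with topological irreducibility. Nersesyan and Raqu\'epas \cite{NR} treat compound Poisson noise whose jumps have a positive density on a subspace, under controllability hypotheses. We show that under Assumption \ref{A1} no such hypotheses have to be checked. On the other hand, \cite{Kulik,LMW,NR} allow a weaker, one-point form of dissipativity, which we do not treat.

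The coupling is built in Section \ref{S2}. Sections \ref{S3} and \ref{S4} establish \eqref{mainineq} and \eqref{W1}. Section \ref{S5} contains the proof of Theorem \ref{ergodic}, the converse statements and the counterexamples.

\section{Construction of the coupling}\label{S2}

\subsection{Related ideas}

The jump times of a L\'evy process have a density even if its jump sizes do not, and the drift transfers this randomness to the solution. This mechanism underlies the work of Nourdin and Simon \cite{NS} and Kulik \cite{Kulik2,Kulik}, who vary the times locally. Deriving a minorization from a family of controls whose endpoints robustly cover a ball is the idea behind solid controllability; see \cite{NR} and the references there.

Our contribution is a global choice of controls. We move a large number of jumps from the end of a time interval to its beginning. This displaces the solution during the interval by much more than $R$, and at that scale the flow is a strict contraction. Brouwer's theorem then shows that the endpoints cover a ball.

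\subsection{Auxiliary estimates}

For a c\`adl\`ag path $w$ with $w_0=0$, let $\Phi^w_{s,t}(x)$, $t\ge s$, be the solution of
\[
 x_t=x+\int_s^tb(x_r)\,dr+w_t-w_s.
\]
It exists globally and is unique. Indeed, $x_t-w_t$ solves a Carath\'eodory equation, and the one-sided Lipschitz condition rules out explosion and non-uniqueness. By \emph{adding a jump} $\xi$ at time $s\ge0$ we mean adding $\xi\one_{[s,\infty)}$ to the driving path. A jump added at time $0$ shifts the initial point.

\begin{lemma}\label{flow}
For all $w$, $x$, $y$ and $s\le t$,
\begin{align}
 |\Phi^w_{s,t}(x)-\Phi^w_{s,t}(y)|&\le e^{C_L(t-s)}|x-y|,\label{F1}\\
 |\Phi^w_{s,t}(x)-\Phi^w_{s,t}(y)|&\le R\vee\big(e^{-M(t-s)}|x-y|\big).\label{F2}
\end{align}
Suppose that two solutions start from $x$ and $y$ and that each is driven by $w$ with finitely many jumps added. Then their distance never exceeds $R\vee|x-y|$ plus the total length of the added jumps.
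\end{lemma}

\begin{proof}
The distance $r$ between two solutions driven by $w$ is absolutely continuous. Almost everywhere $r'\le C_Lr$, and $r'\le-Mr$ where $r\ge R$. The first inequality gives \eqref{F1}. By the second, if $r(t)>R$, then $r>R$ on all of $[s,t]$, and \eqref{F2} follows. For the last claim, $R\vee r$ does not increase between added jumps, and a jump $\xi$ increases it by at most $|\xi|$.
\end{proof}

\subsection{Moving the jump times}

In this subsection only Assumptions \ref{A1} and \ref{A2} are used. We write $B(x,r)$ for closed balls and $|A|$ for Lebesgue measure. Choose a basis $v_1,\dots,v_d$ of $\R^d$ in the support of $\nu$. Let $V$ be the matrix with these columns and let $\rho=1+\max_i|v_i|$. Given $r_0>0$, set
\[
 D_0=2R+r_0+3d\rho+2,\qquad r_1=\frac{D_0+1}{1-e^{-M}},\qquad m=\lceil2\|V^{-1}\|r_1\rceil,\qquad n=md.
\]
Take $0<\varepsilon\le e^{-C_L}/n$ so small that the balls $A_i=B(v_i,\varepsilon)$ are disjoint and do not contain $0$. Then $0<\nu(A_i)<\infty$.

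For a point $x_0$ and a path $w$, define
\[
 \Lambda(x_0,w)=\sup\big\{|b(y)-b(y')|:\ y,y'\in B(\Phi^w_{0,s}(x_0),R+r_0+n\rho),\ s\in[0,1]\big\}<\infty
\]
and
\[
 o(x_0,w)=\Phi^w_{0,1}(x_0+a)+a,\qquad\text{where }a=\tfrac m2(v_1+\dots+v_d).
\]
Consider sizes $\xi=(\xi_{ik})$ with $\xi_{ik}\in A_i$ and times $\mathbf t=(t_{ik})\in[0,1]^n$, where $1\le i\le d$ and $1\le k\le m$. Let $F^x_\xi(\mathbf t)$ be the value at time $1$ of the solution started from $x$ and driven by $w$ with the jumps $\xi_{ik}$ added at the times $t_{ik}$.

\begin{lemma}\label{key}
There is a decreasing function $\beta:[0,\infty)\to(0,\infty)$ such that for all $w$, $x_0$, $\xi$, all $x\in B(x_0,r_0)$ and all Borel sets $A\subset B(o(x_0,w),1)$,
\[
 \big|\{\mathbf t\in[0,1]^n:F^x_\xi(\mathbf t)\in A\}\big|\ge\beta(\Lambda(x_0,w))\,|A|.
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi^w_{0,1}$, $F_\xi=F^x_\xi$, $o=o(x_0,w)$, $\Lambda=\Lambda(x_0,w)$ and $K=1+e^{C_L}\Lambda$.

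\emph{Step 1: dependence on times and sizes.} Let $\mathbf t$ and $\mathbf t'$ differ in a single coordinate, with values $t<t'$. The corresponding solutions $x_s,x'_s$ agree before time $t$, and their driving paths agree from time $t'$ on. Hence
\[
 x_{t'}-x'_{t'}=\int_t^{t'}\big(b(x_s)-b(x'_s)\big)\,ds.
\]
By Lemma \ref{flow}, both solutions stay within $R+r_0+n\rho$ of $\Phi^w_{0,s}(x_0)$. So the integral has norm at most $\Lambda(t'-t)$. Applying \eqref{F1} on $[t',1]$ and changing one coordinate at a time, we obtain
\begin{equation}\label{liptime}
 |F_\xi(\mathbf t)-F_\xi(\mathbf t')|\le K\|\mathbf t-\mathbf t'\|_1\quad\text{for all }\mathbf t,\mathbf t'\in[0,1]^n.
\end{equation}
Let $F_v$ correspond to the sizes $\xi_{ik}=v_i$. Changing one size at a time, \eqref{F1} gives
\begin{equation}\label{lipsize}
 |F_\xi(\mathbf t)-F_v(\mathbf t)|\le ne^{C_L}\varepsilon\le1.
\end{equation}

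\emph{Step 2: a $d$-parameter family of schedules.} For $u\in[0,m]^d$ define $\mathbf s(u)\in[0,1]^n$ by
\[
 s_{ik}(u)=\min\{1,(k-u_i)^+\}.
\]
Each $s_{ik}$ is monotone in $u_i$ and $\sum_ks_{ik}(u)=m-u_i$. Hence $\|\mathbf s(u)-\mathbf s(u')\|_1=\|u-u'\|_1$.

In the schedule $\mathbf s(u)$, exactly $\lfloor u_i\rfloor$ jumps of type $i$ occur at time $0$, exactly $m-\lceil u_i\rceil$ occur at time $1$, and at most one occurs in between. Without the jumps added at time $1$, we have a solution started from $x+V\lfloor u\rfloor$ with at most $d$ added jumps. By Lemma \ref{flow} it ends within $R+2d\rho$ of $\Phi(x+Vu)$. The jumps added at time $1$ sum to a vector within $d\rho$ of $2a-Vu$. Therefore
\begin{equation}\label{macro}
 \big|F_v(\mathbf s(u))-\Phi(x+Vu)-(2a-Vu)\big|\le R+3d\rho.
\end{equation}

\emph{Step 3: covering a ball.} For $z\in B(0,r_1)$, let $u(z)=V^{-1}(a+z)$. This point lies in $[0,m]^d$ by the choice of $m$. Put $\eta=1/(nK)$. For $\sigma\in[0,\eta]^n$ define
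\[
 \mathbf t(z,\sigma)=(1-\eta)\,\mathbf s(u(z))+\sigma\in[0,1]^n,\qquad H_\sigma(z)=F_\xi(\mathbf t(z,\sigma)).
\]
We have $\|\mathbf t(z,\sigma)-\mathbf s(u(z))\|_1\le n\eta=1/K$. Thus \eqref{liptime}--\eqref{macro} and \eqref{F2} yield
\begin{align*}
 |z+H_\sigma(z)-o|&\le2+R+3d\rho+|\Phi(x+a+z)-\Phi(x_0+a)|\\
 &\le D_0+e^{-M}r_1=r_1-1.
\end{align*}
For $y\in B(o,1)$, the continuous map $z\mapsto z+H_\sigma(z)-y$ therefore sends $B(0,r_1)$ into itself. By Brouwer's theorem it has a fixed point, at which $H_\sigma(z)=y$. So the image of $H_\sigma$ contains $B(o,1)$.

\emph{Step 4: the volume bound.} The map $H_\sigma$ is Lipschitz with constant $K'=K\sqrt d\,\|V^{-1}\|$. Since $A=H_\sigma(H_\sigma^{-1}(A))$, we get $|H_\sigma^{-1}(A)|\ge(K')^{-d}|A|$. For fixed $z$, the map $\sigma\mapsto\mathbf t(z,\sigma)$ is a translation, so
\[
 |F_\xi^{-1}(A)|\ge\int_{[0,\eta]^n}\one_A(H_\sigma(z))\,d\sigma.
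\]
Averaging over $z\in B(0,r_1)$ and using Fubini's theorem proves the lemma with $\beta(\Lambda)=\eta^n(K')^{-d}/|B(0,r_1)|$.
\end{proof}

Let $\bar L$ be $L$ with its jumps in $A_1\cup\dots\cup A_d$ removed. It is independent of the removed jumps. Let $G$ be the event that exactly $m$ jumps fall in each $A_i$ during $[0,1]$; then $\Pp(G)>0$. Given $G$, label the jumps of each type in random order. Their times are then uniform on $[0,1]^n$ and independent of their sizes $\xi$ and of $\bar L$. Lemma \ref{key} with $w=\bar L$ gives, for all Borel sets $A$,
\begin{equation}\label{minor}
 p_1(x,A)\ge\Pp(G)\,\E\big[\beta(\Lambda(x_0,\bar L))\,|A\cap B(o(x_0,\bar L),1)|\big],\qquad x\in B(x_0,r_0).
\end{equation}
The right-hand side is a non-zero measure which does not depend on $x$.

\subsection{The coupling on one block}

\begin{lemma}\label{block}
Under Assumptions \ref{A1}--\ref{A3} there are $\chi\in(0,\frac12]$ and $D\ge R$ with the following property. For $|x-y|\le R$ there is a coupling of two copies of $(L_t)_{t\le2}$, measurable in $(x,y)$, such that the solutions started from $x$ and $y$ satisfy
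\[
 \Pp(X_2=Y_2)\ge\chi\qquad\text{and}\qquad\sup_{t\le2}|X_t-Y_t|\le D\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We first define the \emph{coupling by jump times} on a unit interval, for $x,y\in B(x_0,r_0)$. The two noises share $\bar L$ and the numbers and sizes of the removed jumps. Off $G$ they also share the times of these jumps.

On $G$, condition on $(\bar L,\xi)$. Draw $(X_1,Y_1)$ from the maximal coupling of the images of the uniform law on $[0,1]^n$ under $F_\xi^x$ and $F_\xi^y$. Then draw the two vectors of times from the uniform law conditioned on $F^x_\xi(\mathbf t)=X_1$ and on $F^y_\xi(\mathbf t')=Y_1$, respectively. All spaces involved are standard Borel, so the densities and conditional laws can be chosen jointly measurable in the parameters.

Given $(\bar L,\xi)$, both $\mathbf t$ and $\mathbf t'$ are uniform. Hence both noises have the law of $L$. By Lemmas \ref{key} and \ref{flow},
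\begin{equation}\label{success}
\begin{gathered}
 \Pp(X_1=Y_1)\ge\Pp(G)\,|B(0,1)|\,\E\beta(\Lambda(x_0,\bar L))>0,\\
 \sup_{t\le1}|X_t-Y_t|\le(R\vee|x-y|)+2n\rho.
\end{gathered}
\end{equation}
Whenever no coupling is specified below, the two noises have the same increments (the synchronous coupling).

\emph{Case (a).} On $[0,1]$ use the coupling by jump times with $x_0=x$ and $r_0=R$. Here $\Lambda(x_0,w)$ is bounded uniformly in $x_0$ and $w$, so \eqref{success} gives the claim.

\emph{Case (b).} Choose $R'\ge R$ with $\int_{R'}^\infty dr/k(r)\le1$. The distance between two synchronously coupled solutions satisfies $r'\le-k(r)$ while $r\ge R$. Hence $|\Phi^L_{0,1}(x)-\Phi^L_{0,1}(0)|\le R'$ for every $x$. Choose $r_0$ with $\Pp(|\Phi^L_{0,1}(0)|\le r_0-R')\ge\frac12$. After synchronous coupling on $[0,1]$, both solutions lie in $B(0,r_0)$ with probability at least $\frac12$. If they do, use the coupling by jump times with $x_0=0$ on $[1,2]$. Again \eqref{success} gives the claim.

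\emph{Case (c).} Here we couple jump sizes, with the truncation used in \cite{LW}. Take $\lambda>0$ and a probability density $q$, supported in a ball $B(0,\rho')$, with $\nu(dv)\ge\lambda q(v)\,dv$. Translations are continuous in $L^1$, so there is $\delta>0$ with $\int q(v)\wedge q(v+h)\,dv\ge\frac12$ for $|h|\le\delta$. Let $n'=\lceil e^{C_L}R/\delta\rceil$.

Split off from $L$ an independent compound Poisson process with L\'evy measure $\lambda q(v)\,dv$. The two noises share the remainder and the jump times of this process. They also share its jump sizes, unless it jumps exactly $n'$ times in $[0,1]$. In that event we choose these $n'$ pairs of sizes successively. If $Z$ is the value of $X-Y$ just before the jump, put $h=(1\wedge\delta/|Z|)Z$, with $h=0$ when $Z=0$. Choose $\xi$ for $X$ and $\xi'$ for $Y$, each with conditional density $q$, so that $\xi'=\xi+h$ with probability at least $\frac12$.

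With probability at least $2^{-n'}$ this equality holds at all $n'$ jumps. Then $e^{-C_Lt}|X_t-Y_t|$ does not increase between these jumps, and at each of them it either becomes zero or drops by at least $e^{-C_L}\delta$. So $X_1=Y_1$. In all cases the distance stays below $R+2n'\rho'$.
\end{proof}

\section{Proof of the inequality \eqref{mainineq}}\label{S3}

Condition on $(X_0,Y_0)=(x,y)$ and put $r=|x-y|$. If $r=0$, we couple synchronously. Otherwise let
\[
 t_0=M^{-1}\log^+(r/R),\qquad \tau=2+M^{-1}\log(D/R).
\]
Couple synchronously up to time $t_0$. By \eqref{F2} the distance is then at most $R$. Divide the remaining time into blocks of length $\tau$. In each block, apply Lemma \ref{block} for two units of time and then couple synchronously. By \eqref{F2} the distance is again at most $R$ at the end of the block. Let $T$ be the first endpoint of a block at which $X=Y$, and couple synchronously after $T$.

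Conditionally on the past, each noise has the law of $L$ on every block. So we have a coupling of solutions to \eqref{SDE}.

Every block succeeds with conditional probability at least $\chi$. With $c=\min\{M,-\tau^{-1}\log(1-\chi)\}$ we obtain
\[
 \Pp(T>t)\le2e^{-c(t-t_0)}\le2(1+r/R)e^{-ct},\qquad t\ge0.
\]
In particular the coupling is successful. By construction,
\[
 |X_t-Y_t|\le e^{-Mt}r+D\one_{\{T>t\}},
\]
and $X_t=Y_t$ for $t\ge T$. Consequently
\[
 \E f(|X_t-Y_t|)\le e^{-Mt}r+(1+D)\Pp(T>t)\le Ce^{-ct}(1+r)=Ce^{-ct}f(r).
\]
Integrating over the law of $(X_0,Y_0)$ gives \eqref{mainineq}. The converse in Theorem \ref{main} is proved in Example \ref{exSharp}. \qed

\section{Proof of the inequality \eqref{W1}}\label{S4}

By Kantorovich duality and mollification, it suffices to show that
\begin{equation}\label{lipdecay}
 \Lip(p_t\varphi)\le Ce^{-ct}\Lip(\varphi)\quad\text{for all }\varphi\in C_b^1(\R^d).
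\end{equation}
We use the weaker seminorm
\[
 [\varphi]=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{1+|x-y|}\le\Lip(\varphi).
\]
Assumptions \ref{A2} and \ref{A3} hold in all three cases of Theorem \ref{contraction}. So \eqref{mainineq} and \eqref{F1} give
\begin{equation}\label{weak}
 [p_t\varphi]\le Ce^{-ct}[\varphi],\qquad\Lip(p_t\varphi)\le e^{C_Lt}\Lip(\varphi).
\end{equation}
It remains to contract the Lipschitz seminorm up to a multiple of $[\varphi]$. This strategy goes back to Doeblin and Fortet; see \cite{HM1} for its use with Wasserstein distances.

\begin{lemma}\label{renewal}
Assume \eqref{weak}. Let $q\le\nu$ be a finite measure of mass $\lambda$, and put $Q\psi(x)=\int\psi(x+v)\,q(dv)$. Suppose that for some $0\le\lambda'<\lambda-C_L$ and all bounded Lipschitz $\psi$,
\[
 \Lip(Q\psi)\le\lambda'\Lip(\psi)+C[\psi].
\]
Then \eqref{lipdecay} holds.
\end{lemma}

\begin{proof}
Split off from $L$ an independent compound Poisson process with L\'evy measure $q$. Let $\bar p_t$ be the semigroup of the equation driven by the remainder. Conditioning on the first jump of the compound Poisson process,
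\[
 p_t\varphi=e^{-\lambda t}\bar p_t\varphi+\int_0^te^{-\lambda s}\,\bar p_sQp_{t-s}\varphi\,ds.
\]
Let $\Lip(\varphi)\le1$, $u(t)=\Lip(p_t\varphi)$ and $\kappa=\lambda-C_L$. By \eqref{F1} and \eqref{weak},
\[
 u(t)\le e^{-\kappa t}+\int_0^te^{-\kappa s}\big(\lambda'u(t-s)+Ce^{-c(t-s)}\big)\,ds.
\]
Choose $c'\in(0,c]$ with $\lambda'<\kappa-c'$. For every $t_1$, the quantity $U=\sup_{t\le t_1}e^{c't}u(t)$ is finite and satisfies $U\le1+(\lambda'U+C)/(\kappa-c')$. This bounds $U$ independently of $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}, cases (i) and (ii)]
In case (i), take an integrable density $q$ with $q(v)\,dv\le\nu(dv)$ and $\lambda=\int q>C_L$. Choose $\tilde q\in C_c^\infty(\R^d)$ with $\lambda':=\|q-\tilde q\|_{L^1}<\lambda-C_L$. Since
\[
 \nabla\int\psi(x+v)\tilde q(v)\,dv=-\int\big(\psi(x+v)-\psi(x)\big)\nabla\tilde q(v)\,dv
\]
is bounded by $C[\psi]$, Lemma \ref{renewal} applies.

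In case (ii), $\nu$ is the image of $r^{-1-\alpha}dr\,\Sigma(d\theta)$ under $(r,\theta)\mapsto r\theta$, for some $\alpha\in(0,2)$ and a finite measure $\Sigma$ on the unit sphere. By Assumption \ref{A2},
\[
 \kappa_0:=\min_{|h|=1}\int\langle h,\theta\rangle^2\,\Sigma(d\theta)>0.
\]
Take $g\in C_c^\infty(0,\infty)$ with $0\le g(r)\le r^{-1-\alpha}$ and $I:=\int g>2C_L/\kappa_0$. Let $q$ be the image of $g(r)\,dr\,\Sigma(d\theta)$.

The function $x\mapsto\int\psi(x+r\theta)g(r)\,dr$ is Lipschitz with constant $I\Lip(\psi)$. Integration by parts bounds its derivative in the direction $\theta$ by $C[\psi]$. The component of a unit vector $h$ orthogonal to $\theta$ has length at most $1-\langle h,\theta\rangle^2/2$. Integrating over $\theta$, we see that Lemma \ref{renewal} applies with $\lambda'=\lambda-I\kappa_0/2$.
\end{proof}

For case (iii), let $X$ start from $x$, write $\Phi=\Phi^L$, and put $J_s=\nabla\Phi_{0,s}(x)$ and $K_b=\sup\|\nabla b\|$. Then
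\[
 \dot J_s=\nabla b(X_s)J_s,\qquad\|J_s\|,\ \|J_s^{-1}\|\le e^{K_b}\quad(s\le1).
\]
The next lemma says that moving small jumps in time compensates for $J_1-I$. The variation is of the kind used in \cite{Kulik2}, but we do not need $\nabla b$ to be invertible.

\begin{lemma}\label{jacobian}
In case (iii), for every $\varepsilon>0$ there is $C_\varepsilon$ such that for all $x$, all unit vectors $h$ and all $\varphi\in C_b^1$,
\[
 \big|\E\langle\nabla\varphi(X_1),(J_1-I)h\rangle\big|\le\varepsilon\Lip(\varphi)+C_\varepsilon[\varphi].
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of unit vectors $\theta$ such that
\[
 \mathcal C(\theta,\delta)=\big\{v:0<|v|\le\delta,\ \big|v/|v|-\theta\big|\le\delta\big\}
\]
has infinite $\nu$-measure for every $\delta>0$. If $\Theta$ were orthogonal to a unit vector $e$, compactness would show that each cone $\{|\langle v,e\rangle|\ge\varepsilon'|v|\}$ has finite measure. So $\Theta$ spans $\R^d$, and by linearity it suffices to treat $h=\theta\in\Theta$.

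Fix $\delta\in(0,1)$. Choose $\delta'>0$ so that $A=\mathcal C(\theta,\delta)\cap\{|v|\ge\delta'\}$ satisfies $\lambda:=\nu(A)\in[\delta^{-2},\infty)$. Let $X_1^{s,v}=\Phi_{s,1}(X_s+v)$ be the endpoint obtained by adding the jump $v$ at time $s$. As in \eqref{liptime}, it is Lipschitz in $s$. By right-continuity of the paths,
\[
 \Phi_{s,s'}(X_s+v)-(X_{s'}+v)=(s'-s)\big(b(X_s+v)-b(X_s)\big)+o(s'-s)\quad\text{as }s'\downarrow s.
\]
Applying $\Phi_{s',1}$ identifies the right derivative of $s\mapsto X_1^{s,v}$, and we obtain
\[
 \varphi(X_1^{0,v})-\varphi(X_1^{1,v})=\int_0^1\big\langle\nabla\varphi(X_1^{s,v}),\nabla\Phi_{s,1}(X_s+v)\big(b(X_s+v)-b(X_s)\big)\big\rangle\,ds.
\]
For $v\in A$, the left-hand side is at most $(2+e^{K_b})[\varphi]$ in absolute value.

Divide by $\lambda|v|$, integrate over $A$ with respect to $\nu$ and take expectations. Let $N$ be the jump measure of $L$. The Mecke formula \cite[Theorem 4.1]{LP} states that, for bounded measurable $g$,
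\[
 \E\int_0^1\!\!\int_Ag(s,v,N+\delta_{(s,v)})\,\nu(dv)\,ds=\E\int_0^1\!\!\int_Ag(s,v,N)\,N(ds,dv).
\]
For the configuration $N+\delta_{(s,v)}$, the endpoint is $X_1^{s,v}$ and the matrix $J_1J_s^{-1}$ equals $\nabla\Phi_{s,1}(X_s+v)$. Hence
\begin{equation}\label{mecke}
 \big|\E\langle\nabla\varphi(X_1),J_1S\rangle\big|\le\frac{2+e^{K_b}}{\delta'}[\varphi],
\end{equation}
where
\[
 S=\frac1\lambda\int_0^1\!\!\int_AJ_s^{-1}\,\frac{b(X_{s-}+v)-b(X_{s-})}{|v|}\,N(ds,dv).
\]
The integrand is predictable and bounded by $K_be^{K_b}$. Replacing $N$ by its compensator therefore changes $S$ by at most $K_be^{K_b}\lambda^{-1/2}\le K_be^{K_b}\delta$ in $L^2$. If $\omega$ is the modulus of continuity of $\nabla b$, the difference quotient is within $\omega(\delta)+K_b\delta$ of $\nabla b(X_{s-})\theta$. Finally, $\int_0^1J_s^{-1}\nabla b(X_s)\,ds=I-J_1^{-1}$. Altogether,
\[
 \E|J_1S-(J_1-I)\theta|\le e^{2K_b}\big(2K_b\delta+\omega(\delta)\big).
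\]
Combine this with \eqref{mecke} and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}, case (iii)]
Since $b$ is Lipschitz, $\Lambda$ is uniformly bounded. By \eqref{minor} with $x_0=x$, there is $\chi\in(0,1)$, independent of $x$, such that $p_1(x,\cdot)$ dominates $\chi$ times a mixture of uniform laws on unit balls. By the divergence theorem, the average of $\partial_h\varphi$ over a unit ball is at most $2d[\varphi]$ in absolute value when $|h|=1$. Hence
\[
 |\E\langle\nabla\varphi(X_1),h\rangle|\le(1-\chi)\Lip(\varphi)+2d[\varphi].
\]
Now $p_1\varphi\in C_b^1$ and $\partial_hp_1\varphi(x)=\E\langle\nabla\varphi(X_1),J_1h\rangle$. Lemma \ref{jacobian} with $\varepsilon=\chi/2$ gives
\[
 \Lip(p_1\varphi)\le(1-\chi/2)\Lip(\varphi)+C[\varphi].
\]
Applying this to $p_k\varphi$ and using \eqref{weak}, we get
\[
 \Lip(p_{k+1}\varphi)\le(1-\chi/2)\Lip(p_k\varphi)+Ce^{-ck}\Lip(\varphi).
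\]
This proves \eqref{lipdecay} at integer times. The second bound in \eqref{weak} extends it to all times.
\end{proof}

\section{Additional proofs and examples}\label{S5}

We begin with the converse statements. Note that $b$ satisfies Assumption \ref{A1} whenever it is Lipschitz and $b(x)+x$ is bounded.

\begin{example}[Converses in Theorems \ref{main} and \ref{contraction}]\label{exSharp}
After a rotation, suppose that $\lambda=\nu(\{v:v_1\ne0\})<\infty$, where $v_1$ now denotes the first coordinate. The first coordinate of $L$ is then a compound Poisson process of rate $\lambda$ plus a linear term $lt$. Take a smooth function $g$ with $g'\le C_L$, with $g(s)=C_Ls$ on $[-1,1]$, and with $g(s)=-s$ for large $|s|$. Put
\[
 b(x)=(g(x_1)-l,-x_2,\dots,-x_d).
\]
This drift is regular and satisfies Assumption \ref{A1} with the constant $C_L$.

Couple synchronously the solutions started from $0$ and $\varepsilon e_1$, where $0<\varepsilon\le e^{-C_Lt}$. Their first coordinates solve a scalar equation and so remain ordered. With probability $e^{-\lambda t}$ these coordinates do not jump in $[0,t]$, and then they end at $0$ and $\varepsilon e^{C_Lt}$. Testing against $x\mapsto\min\{x_1^+,1\}$ gives
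\[
 W_1(\delta_0p_t,\delta_{\varepsilon e_1}p_t)\ge\varepsilon e^{(C_L-\lambda)t}.
\]
So \eqref{W1} fails if $\lambda\le C_L$.

If Assumption \ref{A2} fails, we may take $\lambda=l=0$. The first coordinate is then deterministic. As $g$ has a zero $s_*>1$, the laws started from $0$ and $s_*e_1$ live on different hyperplanes at all times.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity follows from Example \ref{exSharp}. Sufficiency follows from Theorem \ref{contraction}(i) and (iii), because an infinite $\nu$ satisfies the wide cone condition if $d=1$ or if $\nu$ is rotationally invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
\emph{Sufficiency.} We may assume $\gamma\le1$. Let $X^x$ denote the solution started from $x$. Let $\tilde X$ be the solution started from $0$ and driven only by the compensated jumps of size at most $1$. Since $\langle b(x),x\rangle\le C(1+|x|^2)$, It\^o's formula, localization and Gronwall's lemma give $\E|\tilde X_1|^2<\infty$. By Lemma \ref{flow},
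\[
 |X_1^0|\le|\tilde X_1|+R+\sum_{s\le1}|\Delta L_s|\one_{\{|\Delta L_s|>1\}},\qquad|X_1^x|\le|X_1^0|+R+e^{-M}|x|.
\]
By subadditivity of $r\mapsto r^\gamma$, the function $U(x)=|x|^\gamma$ therefore satisfies $p_1U\le e^{-\gamma M}U+C$. By \eqref{minor} with $x_0=0$, on each sublevel set of $U$ the measures $p_1(x,\cdot)$ dominate a common non-zero measure.

Harris' theorem \cite[Theorem 1.2]{HM2} states that under these two conditions $p_1$ has a unique invariant probability measure $\mu_*$, and that
\[
 \|\delta_xp_k-\mu_*\|_{TV}\le Ce^{-ck}(1+U(x)),\qquad k\in\mathbb N.
\]
By uniqueness, $\mu_*p_t=\mu_*$ for all $t$. The distance $\|\delta_xp_t-\mu_*\|_{TV}$ is non-increasing in $t$, so the bound extends to all times.

\emph{Necessity.} Assumption \ref{A2} is necessary by Example \ref{exSharp}. For the moment condition take $b(x)=-x$, and let $g_t$ be the characteristic function of $X_t^0=\int_0^te^{s-t}\,dL_s$. Invariance gives $\hat\mu_*(z)=g_t(z)\hat\mu_*(e^{-t}z)$. For $z$ in a small ball around $0$ we have $|g_t(z)|\ge|\hat\mu_*(z)|\ge\frac12$, and thus
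\[
 |1-\hat\mu_*(e^{-t}z)|\le2|g_t(z)-\hat\mu_*(z)|\le2C(0)e^{-ct}.
\]
Hence $|1-\hat\mu_*(z)|\le C|z|^c$ near $0$. The truncation inequality for characteristic functions gives $\mu_*(|x|>r)\le Cr^{-c}$, so $\mu_*$ has a finite moment of order $\gamma=c/2$. So does the law of $X_1^0$, which is a convolution factor of $\mu_*$. This law is infinitely divisible with L\'evy measure $A\mapsto\int_0^1\nu(e^sA)\,ds$. An infinitely divisible law has a finite moment of order $\gamma$ exactly when its L\'evy measure has one outside the unit ball \cite[Theorem 25.3]{Sato}. The claim follows.
\end{proof}

\begin{example}[Assumption \ref{A3} cannot be dropped]\label{exTube}
Write points of $\R^3$ as $x=(s,z)\in\R\times\R^2$, and let $\nu=\delta_{2e_1}+\delta_{2e_2}+\delta_{2e_3}$. Let $\Pi$ be the nearest point projection of $\R^2$ onto the closed unit disc. Put $h(z)=z-\Pi z$ and $g(z)=h(z)/(1\vee|h(z)|)$. Both maps are gradients of convex functions, hence monotone, and $|g|\le1$. Define
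\[
 b(s,z)=\big(-s,\,-h(z)-|s|g(z)\big).
\]
Denoting differences between two points by $\Delta$, we have
\[
 \langle\Delta b,\Delta x\rangle\le-|\Delta s|^2-\langle\Delta h,\Delta z\rangle+|\Delta s||\Delta z|\le\min\big\{\tfrac12|\Delta x|^2,\ -\tfrac12|\Delta x|^2+2|\Delta x|\big\}.
\]
So Assumptions \ref{A1} and \ref{A2} hold.

Start from $(s,z)$ with $|z|=1$ and $s>0$, and fix $t>0$. The first coordinate stays above $se^{-t}$ on $[0,t]$. Between jumps, the second component moves radially towards the disc, and as $s\to\infty$ it approaches the disc arbitrarily fast. By induction over the jumps, its value at time $t$ converges almost surely, as $s\to\infty$, to a point $\zeta_t^z$. This point is obtained from $z$ by applying $T_i(z)=\Pi(z+2e_i)$ at each jump in the direction $e_i$, $i=2,3$.

The maps $T_2,T_3$ send the unit circle into itself. They are at most two-to-one there, since a ray meets a circle at most twice. So the forward orbit of $z$ under these maps is countable, and only countably many points of the circle have a forward orbit that meets it. Take any other point $z'$ of the circle. Then $\zeta_t^z$ and $\zeta_t^{z'}$ have mutually singular laws. The total variation distance is weakly lower semicontinuous, whence
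\[
 \lim_{s\to\infty}\|\delta_{(s,z)}p_t-\delta_{(s,z')}p_t\|_{TV}=2\quad\text{for every }t>0.
\]
As $|z-z'|\le2$, inequality \eqref{mainineq} fails. The equation is nevertheless exponentially ergodic, by Theorem \ref{ergodic}.
\end{example}

\begin{example}[The constant $C$ is needed]\label{exC}
Let $d=1$ and $\nu=\delta_2$, and let $b$ be a Lipschitz drift that satisfies Assumption \ref{A1} and vanishes on $[0,3]$. Take any coupling of the solutions started from $0$ and $1$. Outside an event of probability $O(t^2)$, each jumps at most once in $[0,t]$, so that $X_t\in\{0,2\}$ and $Y_t\in\{1,3\}$. Thus
\[
 W_{\tilde f}(\delta_0p_t,\delta_1p_t)\ge(1-O(t^2))\tilde f(1)
\]
for every non-decreasing $\tilde f\ge0$. If $\tilde f(1)>0$, this exceeds $e^{-ct}\tilde f(1)$ for small $t$, whatever $c>0$ is.
\end{example}

\begin{example}[Infinite mass outside every hyperplane does not imply \eqref{W1}]\label{exCurve}
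In $\R^2$ let $s_j=8^{-j^2}$, $w_j=(s_j,s_j^{\,j})$ and $\nu=\sum_{j\ge1}(\delta_{w_j}+\delta_{-w_j})$. A line through $0$ contains at most two atoms, so its complement has infinite mass.

We have $L=\sum_jS_jw_j$, where the $S_j$ are independent simple random walks jumping at rate $1$ in each direction. Put $\omega_j=\pi/(2^{j+1}+2)$ and $\lambda_j=2-2\cos\omega_j$. Stopping the martingale $e^{\lambda_jt}\cos(\omega_jS_j(t))$ shows that $|S_j|\le2^j$ throughout $[0,t]$ with probability at least $e^{-\lambda_jt}$. The event $E_t$ that this holds for all $j$ has probability at least $e^{-\lambda t}$, where $\lambda=\sum_j\lambda_j<\infty$.

Consider the numbers $\sum_jk_js_j\in[-1,1]$ with integer digits $|k_j|\le2^j$. Two of them that differ in one of the first $j$ digits are at least $s_j/2$ apart. By mollification there are smooth functions $\psi_j$, equal to $k_j$ at each such number, with $\|\psi_j^{(i)}\|_\infty\le C_i2^js_j^{-i}$ for all $i\ge0$. Then $\Gamma=\sum_js_j^{\,j}\psi_j$ is smooth and bounded, with bounded derivatives. On $E_t$, the path of $L$ stays on the graph of $\Gamma$, inside $[-1,1]^2$, up to time $t$.

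Let $g$ be as in Example \ref{exSharp}, with slope $\lambda$ on $[-1,1]$. Let $g_0$ be smooth, zero on $[-1,1]$, and equal to $-s$ for large $|s|$. The drift
\[
 b(x)=\big(g_0(x_1),\,g(x_2-\Gamma(x_1))\big)
\]
is regular and satisfies Assumption \ref{A1}. Couple synchronously the solutions started from $0$ and $\varepsilon e_2$, where $0<\varepsilon\le e^{-\lambda t}$. Their first coordinates agree and their second coordinates are ordered. On $E_t$ they end at $L_t$ and $L_t+\varepsilon e^{\lambda t}e_2$. Testing against $x_2$ truncated to $[-2,2]$ gives $W_1(\delta_0p_t,\delta_{\varepsilon e_2}p_t)\ge\varepsilon$. So \eqref{W1} fails.
\end{example}

\end{document}
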